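\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{P}^1}
\newcommand{\PB}{\mathrm{PB}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ub}{\mathbf{U}}
\newcommand{\Gb}{\hat{\mathbf{G}}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\hf}{\mathfrak{h}}
\newcommand{\ssl}{\mathfrak{sl}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
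\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title[Braid monodromy of cyclic covers]{Braid monodromy of cyclic covers of the sphere: short proofs of Zariski density and arithmeticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The pure braid group acts on the primitive part of the cohomology of the curve $y^d=\prod_{i=1}^n(x-b_i)^{k_i}$. Menet and Nguyen found conditions under which the image has maximal Zariski closure, and conditions under which it is arithmetic. We give short proofs of both results. For arithmeticity, we obtain a lattice in a horospherical subgroup directly, by pushing a disc containing some of the branch points around the others. This uses neither Zariski density nor the theorem of Benoist and Miquel. For density, we decompose the Lie algebra under a single Dehn twist. The argument requires no induction, and it applies under a weaker hypothesis.
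\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
\subsection{Cyclic covers and their monodromy}
Let $d\geq 3$ and $n\geq 3$, and let $k_1,\dots,k_n\in\{1,\dots,d-1\}$ satisfy $\gcd(k_1,\dots,k_n,d)=1$. For distinct $b_1,\dots,b_n\in\C$, let $X$ be the compact connected Riemann surface defined by
$$
y^d=\prod_{i=1}^n(x-b_i)^{k_i}.
$$
The coordinate $x$ gives a cyclic cover $\pi:X\to\CP$, with deck group generated by $T:(x,y)\mapsto(x,\zeta y)$, where $\zeta=e^{2\pi\imath/d}$. We write $N$ for the number of branch points. If $d$ divides $k_1+\dots+k_n$, then $N=n$. Otherwise $N=n+1$; we then put $b_N=\infty$ and choose $0<k_N<d$ so that $d$ divides $k_1+\dots+k_N$. For $I\subset\{1,\dots,N\}$, set $k_I=\sum_{i\in I}k_i$.

Let $H^1(X,\R)_d$ be the kernel of $\phi_d(T^*)$, where $\phi_d$ is the $d$-th cyclotomic polynomial. Denote by $\Sp(X,\R)^T_d$ the centralizer of $T^*$ in the symplectic group of this space, and by $\Sp(X,\Z)^T_d$ the subgroup preserving the lattice of integral classes. Moving the points $b_1,\dots,b_n$ gives the monodromy representation of the pure braid group
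$$
\rho_d:\PB_n\to\Sp(X,\Z)^T_d\subset\Sp(X,\R)^T_d\simeq\prod_{q\in\Ub^+}\U(r_q,s_q).
$$
Here $\Ub^+$ is the set of primitive $d$-th roots of unity in the upper half plane, and $(r_q,s_q)$ is the signature of the Hermitian intersection form on the $q$-eigenspace of $T^*$. Two questions arise.
\begin{itemize}
\item[(Q1)] What is the Zariski closure $\Gb$ of $\rho_d(\PB_n)$ in $\Sp(X,\R)^T_d$?
\item[(Q2)] Is the index of $\rho_d(\PB_n)$ in $\Sp(X,\Z)^T_d$ finite?
\end{itemize}

The analogous questions for $d=2$ were settled by A'Campo~\cite{AC}. The non-arithmetic lattices of Deligne and Mostow~\cite{DM} show that the answer to (Q2) can be negative. McMullen~\cite{McM} raised (Q2) in his study of the case $k_1=\dots=k_n=1$. Venkataramana~\cite{VeA,VeI} answered it positively when every $k_i$ is prime to $d$ and $n>2d$. Results on (Q1) are found in Rohde's book~\cite[Ch.~5]{Ro} and in the recent work of Spelta and Tamborini~\cite{SpT}. Menet and Nguyen~\cite{MN} gave criteria for both questions that allow the $k_i$ to have common factors with $d$.

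\subsection{Statement of the results}
Our purpose is to prove the three main theorems of \cite{MN} by simpler means. The first two concern the situation where
\begin{equation}\tag{$*$}\label{eq:star}
N\geq5,\quad\text{or}\quad N=4\text{ and }\gcd(k_i+k_j,d)=1\text{ for some }1\leq i<j\leq n.
\end{equation}

\begin{Definition}[\cite{MN}]\label{def:good}
Let $\mu_1,\dots,\mu_n\in\Q\cap(0,1)$ have sum $\sigma$. Call $(\mu_1,\dots,\mu_n)$ {\em good} in either of these cases:
\begin{itemize}
\item[(a)] $1<\sigma<n-1$;
\item[(b)] $\sigma\leq1$ or $\sigma\geq n-1$, and for some distinct $i,j,l$ the root of unity $e^{2\pi\imath(\mu_i+\mu_j)}$ has order $>5$ and $e^{2\pi\imath(\mu_j+\mu_l)}$ has order $>2$.
\end{itemize}
\end{Definition}

For $k$ prime to $d$, let $\mu^{(k)}$ be the sequence of fractional parts of $kk_1/d,\dots,kk_n/d$.

\begin{MainTheorem}\label{th:A}
Assume \eqref{eq:star}. If $\mu^{(k)}$ is good for at least one $k$ prime to $d$, then the identity component of $\Gb$ is
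\begin{equation}\label{eq:closure}
\Gb^0=\prod_{q\in\Ub^+}\SU(r_q,s_q).
\end{equation}
\end{MainTheorem}

We deduce this from a necessary and sufficient condition.

\begin{MainTheorem}\label{th:B}
Assume \eqref{eq:star}. Then \eqref{eq:closure} holds if and only if $\rho_d(\PB_n)$ is infinite.
\end{MainTheorem}

The last theorem is the arithmeticity criterion.

\begin{MainTheorem}\label{th:C}
Assume that $N\geq5$ and that some non-empty proper subset $I$ of $\{1,\dots,n\}$ has the following properties:
\begin{itemize}
\item[(i)] $d\mid k_I$;
\item[(ii)] if $|I|\geq3$, then $\gcd(d,\{k_i: i\in I\})=1$;
\item[(iii)] if $|I|\leq N-3$, then $\gcd(d,\{k_i: i\leq n,\ i\notin I\})=1$.
\end{itemize}
When $d\in\{3,4,6\}$, assume also that $2<(k_1+\dots+k_n)/d<n-2$. Then $\rho_d(\PB_n)$ has finite index in $\Sp(X,\Z)^T_d$.
\end{MainTheorem}

\begin{Remark}
In the notation of \cite{MN}, $N=n+1-\epsilon_0$. Theorem~\ref{th:C} is exactly their third main theorem; our standing assumption $\gcd(k_1,\dots,k_n,d)=1$ follows from its hypotheses. Theorems~\ref{th:A} and~\ref{th:B} imply their first two. Indeed, the first assumes that {\em every} $\mu^{(k)}$ is good, and the second assumes that the Zariski closure in every factor contains $\SU(r_q,s_q)$.
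\end{Remark}

The proof of Theorem~\ref{th:C} in \cite{MN} has three stages. Zariski density is established by induction on the dimension, using explicit matrices. A horospherical lattice is then generated from two commutators, which requires showing that certain representations of smaller braid groups are irreducible and pairwise non-isomorphic. Finally the theorem of Benoist and Miquel~\cite{BM} is applied.

Our main observation is that the horospherical lattice can be seen on the surface. A curve enclosing the points $b_i$, $i\in I$, cuts the sphere into two discs. Conditions (ii) and (iii) ensure that the preimage of each disc is connected whenever the disc contains at least three branch points. Every homology class in that preimage is then represented by one based loop, and pushing the other disc along this loop gives the unipotent element attached to the class (Proposition~\ref{prop:push}). One reflection moves the resulting lattice to an opposite horospherical subgroup. We conclude, as in \cite{VeA,VeI}, by the older theorem of Raghunathan and Venkataramana, which does not require density. That theorem, the classical signature formula \eqref{eq:signature} and textbook facts are all that we quote. No statement of \cite{MN} is used.

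Several ingredients have precedents. Arc bases and complex reflections come from \cite{DM}, and the irreducibility argument in Lemma~\ref{lm:reflection} is standard (see \cite[\S2]{VeI}). Looijenga~\cite{Lo97,Lo21} proved arithmeticity for covers of surfaces of higher genus by realizing unipotent elements as equivariant mapping classes. Salter and Tshishiku~\cite{ST} used lifts of point-pushing maps to prove arithmeticity for some Kodaira fibrations. The effect of such maps on homology is well known (see for instance \cite{LLR}). Studying a Lie algebra through a reflection that normalizes it is a classical device \cite{BH,CT}; we use instead a twist about a curve that may enclose many points. The comparison of factors and the use of finite subgroups of $\PGL_2(\C)$ in \S\ref{sec:density} follow the ideas of \cite{MN}. The commutator step in Lemma~\ref{lm:heis} appears there too.

\subsection{Outline}
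In \S\ref{sec:rep} we describe the monodromy group over $\Q(\zeta)$, treating all branch points alike. In \S\ref{sec:top} we prove three elementary lemmas on arcs and curves. Density on one factor is shown in \S\ref{sec:factor}, and Theorems~\ref{th:B} and~\ref{th:A} follow in \S\ref{sec:density}. Theorem~\ref{th:C} is proved in \S\ref{sec:horo} and \S\ref{sec:arith}, which can be read directly after \S\ref{sec:top}. We assume throughout that $N\geq4$.

\section{The representation over the cyclotomic field}\label{sec:rep}
By Poincar\'e duality we may work in homology. Put $K=\Q(\zeta)$ and $L=K\cap\R$. The idempotent
$$
p=\frac1d\sum_{m\in\Z/d}\Tr_{K/\Q}(\zeta^m)\,T^m
$$
projects the group algebra $\Q[\langle T\rangle]$ onto its factor $K$. Hence $V=pH_1(X,\Q)=\ker\phi_d(T)$ is a $K$-vector space, on which $T$ acts as $\zeta$. From the intersection pairing $x\cdot y$ we define
$$
h(x,y)=\sum_{m\in\Z/d}(x\cdot T^my)\,\zeta^m\in K.
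$$
We have $h(Tx,y)=\zeta h(x,y)$ and $h(y,x)=-\overline{h(x,y)}$, so that $h(x,y)=h(px,py)$. On $V$ we have $\Tr_{K/\Q}h(x,y)=d\,(x\cdot y)$. Thus $h$ is a non-degenerate skew-Hermitian form on $V$, and its unitary group is the centralizer of $T$ in the symplectic group.

For a subgroup $H$ of $\U(V,h)$, let $H_\Z$ be the stabilizer in $H$ of the lattice $V\cap H_1(X,\Z)$. Then $\Sp(X,\Z)^T_d=\U(V,h)_\Z$. The determinant of an element of this group is an algebraic integer whose conjugates all have modulus $1$. By Kronecker's theorem it is one of the finitely many roots of unity in $K$. Therefore
\begin{equation}\label{eq:index}
[\,\Sp(X,\Z)^T_d:\SU(V,h)_\Z\,]<\infty.
\end{equation}

Consider the orientation preserving homeomorphisms of $X$ that commute with $T$ and cover a homeomorphism of $\CP$ fixing each of $b_1,\dots,b_N$. Let $\Gamma\subset\U(V,h)_\Z$ be the group that they induce on $V$. Such a homeomorphism of $\CP$ is isotopic, relative to the branch points, to one that is the identity near $\infty$, that is, to a pure braid. The isotopy lifts to $X$, and two lifts of a map differ by a power of $T$. So $\Gamma$ is generated by $\rho_d(\PB_n)$ and the scalar $\zeta$. Since $\rho_d(\PB_n)$ has finite index in $\Gamma$, {\em it suffices to prove the theorems for $\Gamma$}.

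For a primitive $d$-th root of unity $q$, let $V_q=V\otimes_K\C$, where $K$ is embedded by $\zeta\mapsto q$. The group $\Gamma$ acts faithfully on $V_q$ and preserves the Hermitian form $\imath h$. The form $h$ identifies the dual representation $V_q^*$ with $V_{\bar q}$. The unitary groups $\U(V_q)$, $q\in\Ub^+$, are the factors of $\Sp(X,\R)^T_d$. If $q=e^{\pm2\pi\imath k/d}$ and $\sigma$ is the sum of the entries of $\mu^{(k)}$, the Chevalley--Weil formula (see \cite[Cor.~2.21]{DM}) states that
\begin{equation}\label{eq:signature}
\{r_q,s_q\}=\{\lceil\sigma\rceil-1,\ \lceil n-\sigma\rceil-1\}.
\end{equation}

\section{Topological preliminaries}\label{sec:top}
\subsection{Arcs}
An {\em arc} is a simple path in $\CP$ that joins two distinct branch points and meets no other. A {\em tree} is an embedded tree whose vertices are branch points and whose edges are arcs. A point of $X$ above a branch point is fixed by some $T^m\neq\id$, so it is annihilated by $p$ as a $0$-chain. If $\tilde a$ is an oriented lift of an arc $a$, then $p\tilde a$ is therefore a cycle. Let $e_a\in V$ be its class. It is well defined up to a factor $\pm\zeta^m$.

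\begin{Lemma}\label{lm:arcs}\hfill
\begin{itemize}
\item[(a)] If a tree contains all branch points but one, the classes of its edges form a basis of $V$. In particular $\dim_KV=N-2$.
\item[(b)] If $a,a'$ are disjoint arcs, then $h(e_a,e_{a'})=0$. If their intersection is a single common endpoint, then $h(e_a,e_{a'})\neq0$.
\end{itemize}
\end{Lemma}
\begin{proof}
(a) The complement of the tree is a disc containing one branch point, so its preimage is a union of discs. This gives a $T$-invariant cell decomposition of $X$. The $0$-cells and $2$-cells have non-trivial stabilizers and are annihilated by $p$. The $1$-cells are permuted freely. Applying $p$ to the rational chain complex thus leaves one copy of $K$ for each edge, in degree $1$, and nothing else.

(b) The first assertion is clear. For the second, add arcs disjoint from $a$ to $a'$ so as to form a tree containing all branch points except the other endpoint of $a$. Then $e_a$ is orthogonal to every vector of the resulting basis, except perhaps $e_{a'}$. Also $e_a\neq0$, because $a$ is itself an edge of a tree as in (a). Since $h$ is non-degenerate, $h(e_a,e_{a'})\neq0$.
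\end{proof}

\subsection{Curves and Dehn twists}\label{subsec:curves}
Let $I\sqcup J$ be a partition of $\{1,\dots,N\}$ into non-empty sets. Let $c$ be a simple closed curve that avoids the branch points and cuts $\CP$ into closed discs $D'$ and $D''$, containing the points indexed by $I$ and $J$ respectively. Put $Y'=\pi^{-1}(D')$ and $Y''=\pi^{-1}(D'')$. Let $V'$ and $V''$ be the images of $pH_1(Y',\Q)$ and $pH_1(Y'',\Q)$ in $V$. These subspaces are orthogonal. We keep this notation whenever a curve $c$ has been chosen.

\begin{Lemma}\label{lm:curve}\hfill
\begin{itemize}
\item[(a)] The edges of any tree in $D'$ with vertices $b_i$, $i\in I$, give a basis of $V'$. Thus $\dim V'=|I|-1$, and likewise $\dim V''=|J|-1$.
\item[(b)] There is an element $\tau_c\in\Gamma$ acting as $\zeta^{k_I}$ on $V'$ and as $1$ on $V''$. If $d\nmid k_I$, then $V=V'\oplus V''$.
\item[(c)] Suppose $d\mid k_I$, so that $c$ lifts to $d$ disjoint curves $T^m\tilde c$, and put $w=p[\tilde c]\in V'\cap V''$. Then $h(e_a,w)\neq0$ for every arc $a$ crossing $c$ exactly once. Moreover $w$ is isotropic and $w^\perp=V'+V''$.
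\end{itemize}
\end{Lemma}
\begin{proof}
(a) The surface $Y'$ deformation retracts onto the preimage of the tree, so the classes of the edges span $V'$. They are independent because the tree extends to one as in Lemma~\ref{lm:arcs}(a).

(b) Take a Dehn twist supported in a thin collar of $c$ in $D'$, and its lift that is the identity on $Y''$. The monodromy of $\pi$ along $c$ is $T^{\pm k_I}$. So, for a suitable direction of the twist, this lift equals $T^{k_I}$ over the rest of $D'$. Let $\tau_c$ be its action on $V$. If $\zeta^{k_I}\neq1$, then $V'\cap V''=0$, and the two dimensions add up to $N-2$.

(c) A lift $\tilde a$ meets exactly one of the curves $T^m\tilde c$, and crosses it once. Hence $h(e_a,w)=\sum_m(\tilde a\cdot T^m\tilde c)\zeta^m$ is a root of unity. In particular $w\neq0$. As $w$ lies in both $V'$ and $V''$, it is isotropic and $V'+V''$ lies in the hyperplane $w^\perp$. Note that $|J|\geq2$, since $d\mid k_J$. Take a tree in $D'$ on the points indexed by $I$ and a tree in $D''$ on all but one of the points indexed by $J$, and join them by an arc. This gives a basis of $V$ with all vectors but one in $V'+V''$. Hence $V'+V''=w^\perp$.
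\end{proof}

For an arc $a$ from $b_i$ to $b_j$, let $D'$ be a thin neighborhood of $a$ and put $R_a=\tau_{\partial D'}$. Then $R_ae_a=\zeta^{k_i+k_j}e_a$.

\begin{Lemma}\label{lm:reflection}\hfill
\begin{itemize}
\item[(a)] There is $\lambda_a\in K^*$ such that $R_ax=x+\lambda_ah(x,e_a)e_a$ for all $x\in V$.
\item[(b)] Let $c$ be a curve with $d\nmid k_I$ and $|I|\geq2$. Let $a_1,\dots,a_{|I|-1}$ be the consecutive arcs of a simple path in $D'$ through the points $b_i$, $i\in I$. Then the group generated by the $R_{a_m}$ acts irreducibly on $V'_q=V'\otimes_K\C$ and trivially on $V''_q$. In particular, taking $|J|=1$, $\Gamma$ acts irreducibly on $V_q$.
\end{itemize}
\end{Lemma}
\begin{proof}
(a) For the boundary of the neighborhood of $a$ we have $V'=Ke_a$, and $V''=e_a^\perp$ by dimension. An isometry that fixes $e_a^\perp$ pointwise has the stated form for some $\lambda_a\in K$, so we need only check that $R_a\neq1$. This is clear if $d\nmid k_i+k_j$. Otherwise $R_a$ is induced by the product of the twists about the curves $T^m\tilde c$. Then $R_ax=x\pm h(x,w)w$, and $w\neq0$.

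(b) The classes $e_{a_m}$ are orthogonal to $V''_q$. They form a basis of $V'_q$, which is non-degenerate by Lemma~\ref{lm:curve}(b). A non-zero invariant subspace of $V'_q$ is therefore not orthogonal to some $e_{a_m}$, and so contains it by (a). By Lemma~\ref{lm:arcs}(b) it then contains the classes of the adjacent arcs, and hence the whole basis.
\end{proof}

\section{Zariski density on one factor}\label{sec:factor}
In this section and the next we assume \eqref{eq:star}. It implies that
\begin{equation}\label{eq:generate}
\text{the integers $k_I$ with $2\leq|I|\leq N-2$ generate $\Z/d$.}
\end{equation}
This is immediate for $N=4$. For $N\geq5$, each $k_i$ is a sum of three exponents minus a sum of two.

Let $\gf$ be the complexified Lie algebra of $\Gb$. It is normalized by $\Gamma$, and $\gf\subset\bigoplus_{q\in\Ub^+}\ssl(V_q)$ by \eqref{eq:index}.

\begin{Proposition}\label{prop:factor}
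If $\Gamma$ is infinite, then $\gf$ projects onto $\ssl(V_q)$ for every $q\in\Ub^+$.
\end{Proposition}
\begin{proof}
Let $\hf$ be the projection. It is non-zero because the infinite group $\Gamma$ acts faithfully on $V_q$. It is stable under taking adjoints because it is the complexification of a subalgebra of $\mathfrak{su}(V_q)$. For the rest of the proof we extend scalars to $\C$ and omit the subscript $q$.

By \eqref{eq:generate} and $d\geq3$, there is a curve $c$ with $|I|,|J|\geq2$ and $u:=q^{k_I}\neq\pm1$. Then $V=V'\oplus V''$. Conjugation by $\tau_c$ has the three distinct eigenvalues $1,u,u^{-1}$ on
$$
\End(V')\oplus\End(V''),\qquad\Hom(V'',V'),\qquad\Hom(V',V''),
$$
so $\hf$ is the sum of its intersections with these spaces. Apply Lemma~\ref{lm:reflection}(b) on both sides of $c$. It gives a subgroup $\Gamma'\times\Gamma''$ of $\Gamma$ for which $\Hom(V'',V')$ is an outer tensor product of irreducible representations, hence irreducible. Taking adjoints exchanges the two $\Hom$ spaces. Thus $\hf$ either contains both or meets both trivially. In the first case $\hf=\ssl(V)$, since these two spaces generate $\ssl(V)$. It remains to exclude the second case, in which $\hf$ preserves $V'$ and $V''$.

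Fix $j\in J$. Join $b_j$ to every other branch point $b_i$ by an arc $a_i$, in such a way that these arcs meet only at $b_j$, those with $i\in J$ lie in $D''$, and those with $i\in I$ cross $c$ once. For $i\in I$, let $e'_i$ be the $V'$-component of $e_{a_i}$. Deleting one arc $a_i$ leaves a tree as in Lemma~\ref{lm:arcs}(a), so any $|I|-1$ of the vectors $e'_i$ form a basis of $V'$. Up to a scalar, these vectors therefore satisfy exactly one linear relation, and none of its coefficients is zero.

Let $i\in I$. By Lemma~\ref{lm:arcs}(b), $e_{a_i}$ is not orthogonal to $V''$, so
\begin{equation}\label{eq:sum}
V''+R_{a_i}V''=V''\oplus\C e'_i.
\end{equation}
This space is $\hf$-invariant, because $R_{a_i}$ normalizes $\hf$. So is its intersection $\C e'_i$ with $V'$. Each $A\in\hf$ thus has all the $e'_i$ as eigenvectors. Applying $A$ to the linear relation shows that the eigenvalues are equal. Hence $A$ is scalar on $V'$, and by symmetry on $V''$.

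Since $\hf$ is non-zero and traceless, it is spanned by one operator whose eigenspaces are $V'$ and $V''$. So $\Gamma$ permutes these two spaces. By \eqref{eq:sum}, $R=R_{a_i}$ exchanges them. The operator $R-1$ has rank one and is injective on each of them, so both are lines and $N=4$. Moreover $R^2=1$, because $R^2$ is scalar and $R$ fixes a non-zero vector.

The pure mapping class group of the sphere with four marked points is generated by the twists about $c$ and about the boundary of a neighborhood of $a_i$ (see \cite[\S4.2]{FM}). So $\Gamma$ is generated by $\zeta$, $\tau_c$ and $R$. The elements $\zeta$, $\tau_c$ and $R\tau_cR$ are diagonal of finite order, and they generate a subgroup of index at most $2$. Hence $\Gamma$ is finite, a contradiction.
\end{proof}

\section{Proof of Zariski density}\label{sec:density}
\subsection{Proof of Theorem~\ref{th:B}}
The condition is clearly necessary. Assume that $\Gamma$ is infinite. By Proposition~\ref{prop:factor}, $\gf$ is semisimple, and each projection $\gf\to\ssl(V_q)$ is an isomorphism on one simple ideal and vanishes on the others. Suppose that $\gf\neq\bigoplus_q\ssl(V_q)$. Then two distinct $q,q'\in\Ub^+$ correspond to the same ideal, which gives a $\Gamma$-equivariant isomorphism of Lie algebras $\ssl(V_q)\to\ssl(V_{q'})$.

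Any isomorphism between these Lie algebras is induced by a linear isomorphism from $V_q$, or from $V_q^*=V_{\bar q}$, to $V_{q'}$. Replace $q$ by $\bar q$ if necessary; we still have $q'\neq q^{\pm1}$. We obtain an isomorphism $S:V_q\to V_{q'}$ and scalars $\theta(\gamma)$ such that
$$
S\gamma S^{-1}=\theta(\gamma)\,\gamma\quad\text{on $V_{q'}$, for all }\gamma\in\Gamma.
$$

If $N=4$, take an arc $a$ from $b_i$ to $b_j$ with $\gcd(k_i+k_j,d)=1$. Comparing the ratios of the two eigenvalues of $R_a$ gives $q'^{\,k_i+k_j}=q^{\pm(k_i+k_j)}$. Hence $q'=q^{\pm1}$, a contradiction.

Let $N\geq5$. For each arc $a$, the fixed hyperplanes of $SR_aS^{-1}$ and $R_a$ in $V_{q'}$ have a non-zero vector in common, so $\theta(R_a)=1$. Since $\C e_a$ is the image of $R_a-1$, the map $S$ sends $\C e_a$ to $\C e_a$. Therefore $SV'_q=V'_{q'}$ and $SV''_q=V''_{q'}$ for every curve $c$. If $2\leq|I|\leq N-2$, these spaces are non-zero. Evaluating $\tau_c$ on $V''$ gives $\theta(\tau_c)=1$, and then evaluating it on $V'$ gives $q^{k_I}=q'^{\,k_I}$. By \eqref{eq:generate} we get $q=q'$, again a contradiction. \qed

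\subsection{Proof of Theorem~\ref{th:A}}
By Theorem~\ref{th:B} it is enough to show that $\Gamma$ is infinite. Let $\mu=\mu^{(k)}$ be good, and put $q=e^{2\pi\imath k/d}$.

In case (a) of Definition~\ref{def:good}, the form $\imath h$ on $V_q$ is indefinite by \eqref{eq:signature}. As $V_q$ is irreducible, every invariant Hermitian form is a multiple of it. A finite group would preserve a definite form, so $\Gamma$ is infinite.

In case (b), put $I=\{i,j,l\}$. Then $d\nmid k_I$. Indeed, for $n=3$ this is the assumption $N\geq4$, and for $n\geq4$ the sum $\mu_i+\mu_j+\mu_l$ lies in $(0,1)$ or in $(2,3)$. Apply Lemma~\ref{lm:reflection}(b) to a path through $b_i,b_j,b_l$, in this order. Its two reflections act irreducibly on the plane $V'_q$, and their images in $\PGL_2(\C)$ have orders $>5$ and $>2$. A finite subgroup of $\PGL_2(\C)$ with an element of order $>5$ is cyclic or dihedral. Its elements of order $>2$ then lie in one cyclic subgroup and have a common fixed point. This would contradict irreducibility, so $\Gamma$ is infinite. \qed

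\section{Horospherical subgroups}\label{sec:horo}
\subsection{An arithmeticity criterion}
The following theorem extends work of Bass--Milnor--Serre, Tits and Vaserstein. We state it in the form given in \cite[Th.~4]{VeI}.

\begin{Theorem}[Raghunathan \cite{Ra}, Venkataramana \cite{Ve94}]\label{th:RV}
Let $G$ be an absolutely almost simple algebraic group over a number field $L$ with ring of integers $O_L$. Assume that the sum of the ranks of $G$ over the archimedean completions of $L$ is at least $2$. Let $U$ and $U^-$ be the unipotent radicals of two opposite proper parabolic $L$-subgroups. If a subgroup of $G(O_L)$ meets $U(O_L)$ and $U^-(O_L)$ in subgroups of finite index, then it has finite index in $G(O_L)$.
\end{Theorem}

We will apply it to the $L$-group $G=\SU(V,h)$, for which $G(O_L)$ is commensurable with $G_\Z$. The stabilizer in $G$ of an isotropic line $Kw$ is a proper parabolic $L$-subgroup. The stabilizers of two isotropic lines $Kw$ and $Kw'$ are opposite when $h(w,w')\neq0$.

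\subsection{The horospherical subgroup of an isotropic vector}
Let $w\in V$ be non-zero and isotropic. The form $h$ induces a non-degenerate form on $W=w^\perp/Kw$, a space of dimension $N-4$. Let $U_w$ be the group of isometries of $V$ that fix $w$ and act trivially on $W$. It is the group of $L$-points of the unipotent radical of the stabilizer of $Kw$. Define a homomorphism $\chi:U_w\to W$ by
$$
gx=x+h(x,\chi(g))\,w\qquad(x\in w^\perp).
$$
The elements of $U_w$ are the Eichler transformations (see for instance \cite[\S2]{Lo21})
$$
E(v,\lambda):x\mapsto x+h(x,v)w+h(x,w)(v+\lambda w),\qquad v\in w^\perp,\quad\lambda\in K,\quad\lambda-\bar\lambda=h(v,v).
$$
Here $\chi(E(v,\lambda))$ is the class of $v$, and $\ker\chi=\{E(0,\lambda):\lambda\in L\}\simeq L$. Substitution gives $E(v,\lambda)E(v',\lambda')=E(v+v',\lambda+\lambda'+h(v',v))$, and therefore
\begin{equation}\label{eq:comm}
[E(v,\lambda),E(v',\lambda')]=E\bigl(0,\Tr_{K/L}h(v',v)\bigr).
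\end{equation}

\begin{Lemma}\label{lm:heis}
Let $N\geq5$. If $\chi(\Gamma\cap U_w)$ spans $W$ over $\Q$, then $\Gamma\cap U_w$ has finite index in $(U_w)_\Z$.
\end{Lemma}
\begin{proof}
Since $W$ is non-zero and non-degenerate, the $\Q$-bilinear map $\Tr_{K/L}h:W\times W\to L$ is onto. By \eqref{eq:comm}, $\Gamma\cap\ker\chi$ spans $L$ over $\Q$. The groups $\chi((U_w)_\Z)\subset W$ and $(\ker\chi)_\Z\subset L$ have bounded denominators, so they are finitely generated. Their subgroups $\chi(\Gamma\cap U_w)$ and $\Gamma\cap\ker\chi$ have full rank, hence finite index. The lemma follows.
\end{proof}

\section{Proof of arithmeticity}\label{sec:arith}
\subsection{Pushing a disc}
Let $c$ be a curve as in \S\ref{subsec:curves} with $d\mid k_I$, and let $w=p[\tilde c]$ be the isotropic vector of Lemma~\ref{lm:curve}(c).

\begin{Proposition}\label{prop:push}
Suppose that $Y'$ is connected. For every $v\in H_1(Y',\Z)$ there is $g\in\Gamma$ such that
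\begin{equation}\label{eq:push}
gx=x+h(x,v)\,w\qquad\text{for all }x\in w^\perp.
\end{equation}
Thus $g\in U_w$, and $\chi(g)$ is the class of $pv$ in $W$. The same holds with $Y''$ in place of $Y'$.
\end{Proposition}
\begin{proof}
Glue a copy of $D''$, which we call a {\em cap}, to each of the $d$ boundary curves $T^m\tilde c$ of $Y'$. The result is a closed connected surface $Z$. It is a cyclic cover of $\CP$ with deck group $\langle T\rangle$, branched only over the points $b_i$, $i\in I$. Let $o$ be an interior point of $D''$, and let $\tilde o$ be its lift to the cap bounded by $\tilde c$. Since $Z$ is connected, the image of $v$ in $H_1(Z,\Z)$ is represented by a single smooth loop $\ell:[0,1]\to Z$ that is based at $\tilde o$ and avoids the ramification points. Let $\bar\ell$ be its projection to $\CP$.

Shrink $D''$ towards $o$, carry it along $\bar\ell$, and rotate and expand it back to its initial position. By isotopy extension, this motion comes from an isotopy $(f_t)_{0\leq t\leq1}$ of $\CP$ that fixes the points $b_i$, $i\in I$, and satisfies
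$$
f_0=\id,\qquad f_t(o)=\bar\ell(t),\qquad f_1|_{D''}=\id.
$$
Lift it to an isotopy $(\tilde f_t)$ of $Z$ starting at the identity. The maps $\tilde f_t$ commute with $T$, and $\tilde f_t(T^m\tilde o)=T^m\ell(t)$. As $\ell$ is closed, $\tilde f_1$ fixes every point $T^m\tilde o$, and so it is the identity on every cap. We can therefore define a homeomorphism $F$ of $X$ by $F=\tilde f_1^{-1}$ on $Y'$ and $F=\id$ on $Y''$. It commutes with $T$ and covers $f_1^{-1}$, which fixes all branch points. So $F$ induces an element $g\in\Gamma$.

Let $z$ be a $1$-cycle in $Y'$, in general position. The cycles $\tilde f_t^{-1}(z)$ sweep out a $2$-chain in $Z$ with boundary $Fz-z$. Its class in $H_2(Z,Y')$ is a combination of the caps, and the coefficient of the $m$-th cap is the degree of the chain at $T^m\tilde o$. Now $\tilde f_t^{-1}(z)$ passes through $T^m\tilde o$ exactly when $T^m\ell(t)$ lies on $z$. The local degree there is the sign of this crossing, up to an overall sign fixed by the orientation conventions. The coefficient is thus $\pm\,z\cdot T^mv$. Taking boundaries, we get
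$$
Fz-z=\pm\sum_{m\in\Z/d}(z\cdot T^mv)\,T^m\tilde c\qquad\text{in }H_1(Y',\Z).
$$
Applying $p$ gives $gx=x\pm h(x,v)w$ for $x\in V'$. The same formula holds for $x\in V''$, where $gx=x$ and $h(x,v)=0$. Since $w^\perp=V'+V''$, either $g$ or $g^{-1}$ satisfies \eqref{eq:push}. The statement for $Y''$ follows by exchanging the two discs.
\end{proof}

\subsection{Proof of Theorem~\ref{th:C}}
Let $I$ be the given subset, let $J$ be its complement in $\{1,\dots,N\}$, and choose $c$ and $w$ accordingly. Since $d$ divides $k_I$ and $k_J$ but no single $k_i$, we have $|I|,|J|\geq2$.

Let $M\subset W$ be the $\Q$-span of $\chi(\Gamma\cap U_w)$. The surface $Y'$ has $\gcd(d,\{k_i:i\in I\})$ components. If $|I|\geq3$, it is connected by (ii), so $M$ contains $V'/Kw$ by Proposition~\ref{prop:push}. If $|I|=2$, the same inclusion holds because $V'=Kw$. Likewise, (iii) shows that $Y''$ is connected when $|J|\geq3$, and $M$ contains $V''/Kw$. Hence $M=W$. By Lemma~\ref{lm:heis}, $\Gamma\cap U_w$ has finite index in $(U_w)_\Z$.

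Let $a$ be an arc crossing $c$ once, and put $w'=R_aw$. By Lemmas~\ref{lm:curve}(c) and~\ref{lm:reflection}(a),
$$
h(w',w)=\lambda_a\,h(w,e_a)\,h(e_a,w)\neq0.
$$
So $U_{w'}=R_aU_wR_a^{-1}$ is opposite to $U_w$. As $R_a\in\Gamma$, the group $\Gamma\cap U_{w'}$ has finite index in $(U_{w'})_\Z$.

The sum of the archimedean ranks of $G=\SU(V,h)$ is $\sum_{q\in\Ub^+}\min(r_q,s_q)$. Each term is at least $1$, because $w$ is isotropic. If $d\notin\{3,4,6\}$, there are at least two terms. If $d\in\{3,4,6\}$, there is one term, and it is at least $2$ by \eqref{eq:signature} and the hypothesis $2<(k_1+\dots+k_n)/d<n-2$.

Theorem~\ref{th:RV} now shows that $\Gamma\cap G_\Z$ has finite index in $G_\Z$. By \eqref{eq:index}, $\Gamma$ has finite index in $\Sp(X,\Z)^T_d$, and so does $\rho_d(\PB_n)$. \qed

\end{document}
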